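# Degree bounds for the semi-invariants of rectangular matrices

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $p\ge 2$ and $q\geq 1$ be integers, and let $R(p,q,m)$ be the algebra of polynomial functions of $m$ complex $p\times q$ matrices which are invariant under the left-right action of $SL_p\times SL_q$. Its Proj is the moduli space of semi-stable Kronecker modules of dimension $(p,q)$. Denote by $\beta(p,q)$ the least integer such that $R(p,q,m)$ is generated in degree $\le\beta(p,q)$ for every $m$.

A spanning set of $R(p,q,m)$ made of determinants is known ([D-W], [D-Z], [S-V]), but it does not say in which degree the generators stop. The size of $\beta$ is studied in [I-Q-S], [M] and [D-M]. The best published estimate known to us is due to Derksen and Makam [D-M]:
$$\beta(p,q)\le \bigl(pq\cdot\operatorname{lcm}(p,q)\bigr)^2.$$
It comes from equations for the null cone and the general bound of [D]. For fixed $p$ it is of order $q^4$, and for $p\times(p+1)$ matrices it is of order $p^8$. In the other direction, the degree of an invariant is a multiple of $\operatorname{lcm}(p,q)$, and non constant invariants exist for $m\ge pq$. Hence $\beta(p,q)\ge q$.

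This paper determines the order of growth in $q$: **for every fixed $p$, the function $\beta(p,q)$ grows linearly.** More precisely, for all $p$ and $q$ (corollary IV.4),
$$q\le \beta(p,q)< p^{36p^2}q.$$
When $p$ and $q$ are coprime the constant is polynomial (theorem III.2):
$$\beta(p,q)<\bigl(\max(3p^2,\,p^3/2)+p\bigr)\,q .$$
If $q\equiv\pm1 \pmod p$ one even has $\beta(p,q)<(3p^2+p)q$. This is a cubic bound for $p\times(p+1)$ matrices.

The linear bound is a special case of a statement about all flag varieties. For every partition $\lambda$ and every vector space $W$, the $SL_p$-invariants of $\bigoplus_n S_{n\lambda}(\mathbf C^p\otimes W)$ are generated in degrees $n$ bounded in terms of $p$ alone (theorem IV.3). For $\lambda=(1)$ this uniformity is Weyl's polarization theorem [W]. Kempe's theorem on points of the projective line (see [H-M-S-V]) is a classical result of the same kind.

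We do not use the null cone of $R(p,q,m)$. Instead we let the two factors of a product live on two different $p$-dimensional spaces $V$ and $V'$, linked by a linear map $h$. Factoring an invariant amounts to extending a class from the invertible $h$ to all $h$. The obstructions are read off, one orbit of $\operatorname{Hom}(V,V')$ at a time, from the action of the stabilizer on a normal slice.

Two ingredients are borrowed. Describing a diagonal by a space of homomorphisms goes back to [Ka], [E-S] and [K-W]. Killing local cohomology by a count of weights is the method of [V] and [T].

Our estimate for non coprime formats is exponential in $p$, so it improves on [D-M] only when $q$ is large compared with $p$. In particular we obtain nothing new for square matrices, and the true dependence on $p$ remains open. The constant cannot be independent of $p$, because $\beta(p,p)\ge p^2$ [M].

**Notations and conventions.** Vector spaces are complex and finite dimensional. The space $V$ has dimension $p$, the space $W$ is arbitrary, and $E=V\otimes W$. The Schur functor of a partition $\mu$ is $S_\mu$, and $\mu'$ is the conjugate partition.

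If $N$ is a polynomial $GL(V)$-module, $N_\nu$ is its isotypic component of type $S_\nu V$, and
$$N_{\le t}=\bigoplus_{\nu_1\le t}N_\nu .$$
The distance from a real number $x$ to $\mathbf Z$ is $\|x\|$.

The Plücker algebra is $A^{(q)}=\bigoplus_n S_{(n^q)}E$, with the Cartan product. By the first fundamental theorem for $SL_q$, one has for $\dim W=m$
$$R(p,q,m)=\bigl(A^{(q)}\bigr)^{SL(V)},$$
and degree $n$ on the right is degree $nq$ on the left. We fix positive integers $q_1,\dots,q_r$ and put
$$A=\bigoplus_nA_n,\qquad A_n=A_n^{(q_1)}\otimes\dots\otimes A_n^{(q_r)},\qquad Q=q_1+\dots+q_r .$$
Thus $A_n$ is a polynomial $GL(V)$-module of degree $nQ$. Finally, $a$ and $b$ are positive integers, and we put
$$n=a+b,\qquad \rho=\min(a,b).$$

## I. A Koszul complex and classical invariant theory

Put $F=\mathbf C^a$, $F'=\mathbf C^b$ and $L=GL(F)\times GL(F')$. Let $\mathfrak n=\operatorname{Hom}(F,F')$, an abelian subalgebra of $\mathfrak{gl}(F\oplus F')=\mathfrak{gl}_n$. For a subset $w\subset\{1,\dots,n\}$ with $a$ elements, put
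$$\ell(w)=\#\{(i,j):\ i\notin w,\ j\in w,\ i<j\}.$$
We need the following part of Kostant's theorem [Ko].

**Theorem 1 (Kostant).** *Let $\eta$ be a partition with at most $n$ parts. The Lie algebra homology $H_\ell(\mathfrak n,S_\eta\mathbf C^n)$ is a direct sum of irreducible $L$-modules, one for each $w$ with $\ell(w)=\ell$. The scalars of $GL(F)$ act on the summand $w$ with weight $\sum_{i\in w}\eta_i-\ell$. For $\ell=0$ the homology is $S_{(\eta_1,\dots,\eta_a)}F\otimes S_{(\eta_{a+1},\dots,\eta_n)}F'$.*

Let $V'$ be a second space of dimension $p$, let $E'=V'\otimes W$, and let $h:V\to V'$ be a linear map. Consider the exterior algebra
$$\Lambda=\Lambda\bigl(E\otimes F\ \oplus\ E'\otimes F'\bigr).$$
An element $\xi\in\mathfrak n$ acts on $\Lambda$ by the derivation which is $h\otimes 1_W\otimes\xi$ on $E\otimes F$ and zero on $E'\otimes F'$. These derivations commute, and the action is compatible with that of $L$. The Chevalley–Eilenberg differential therefore makes
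$$P^{(q)}_\ell(h)=\bigl(\Lambda^\ell\mathfrak n\otimes\Lambda\otimes(\det F\otimes\det F')^{-q}\bigr)^L,\qquad \ell\ge0,$$
into a finite complex. Put
$$P(h)=P^{(q_1)}(h)\otimes\dots\otimes P^{(q_r)}(h).$$

The terms of $P(h)$ are representations of $G=GL(V)\times GL(V')$ which do not depend on $h$. The differential is linear in $h$ and is compatible with the action of $G$ on $\operatorname{Hom}(V,V')$. Cauchy's formula $\Lambda(E\otimes F)=\bigoplus_\eta S_{\eta'}E\otimes S_\eta F$ gives
$$P^{(q)}_0(h)=S_{(a^q)}E\otimes S_{(b^q)}E'.$$

**Lemma 2.** *Suppose that $V'=V$ and $h=1$. There is an isomorphism $H_0(P(1))\simeq A_n$ under which the projection of $P_0(1)=A_a\otimes A_b$ on $H_0(P(1))$ is the multiplication of $A$.*

*Proof.* By the Künneth formula one may assume $r=1$ and write $q=q_1$. Then
$$\Lambda=\Lambda(E\otimes\mathbf C^n)=\bigoplus_\eta S_{\eta'}E\otimes S_\eta\mathbf C^n.$$
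By theorem 1, the character $(\det F\otimes\det F')^q$ occurs in $H_0(\mathfrak n,S_\eta\mathbf C^n)$ only for $\eta=(q^n)$. So $H_0(P(1))\simeq S_{(n^q)}E$ as a $GL(E)$-module. This module is the Cartan component of $A_a\otimes A_b$, which has multiplicity one. The projection is thus the multiplication, up to a non zero scalar. ∎

Suppose now that $h$ has corank $c$. Choose decompositions
$$V=K\oplus I,\qquad V'=I\oplus C,\qquad \dim K=\dim C=c,$$
such that $h$ is zero on $K$ and the identity on $I$. Let $T=\mathbf G_m\times\mathbf G_m\subset G$ be the torus whose first factor scales $K$ and whose second factor scales $C$. It fixes $h$, so it acts on the homology of $P(h)$.

**Lemma 3.** *Let $(\kappa,\gamma)$ be a weight of $T$ on $H_\ell(P(h))$, with $\ell<\rho$. Put*
$$g=\ell-\frac{b\kappa-a\gamma}{n}.$$

*(i) One has $g\ge0$.*

*(ii) If $r=1$, then*
$$g\ \ge\ \min\Bigl\{\frac{\rho-\ell-1}{2},\ \ \rho\,\Bigl\|\frac{\kappa+\gamma}{n}\Bigr\|\Bigr\}.$$

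*Proof.* The numbers $\ell,\kappa,\gamma,g$ are additive in the Künneth formula, and the right hand side of (ii) is non negative. So (i) follows from (ii).

Let $r=1$ and $q=q_1$. One has
$$\Lambda=\Lambda(K\otimes W\otimes F)\otimes\Lambda(I\otimes W\otimes\mathbf C^n)\otimes\Lambda(C\otimes W\otimes F'),$$
and $\mathfrak n$ acts only on the middle factor, through $\mathfrak{gl}_n$. The weights $\kappa$ and $\gamma$ are the degrees in the two outer factors.

Decompose the middle factor by Cauchy's formula and apply theorem 1. Invariance under the scalars of $GL(F)$, and under those of $GL_n$, gives a partition $\eta$ and a subset $w$ with $\ell(w)=\ell$ such that
$$\kappa+\sum_{i\in w}\eta_i-\ell=aq,\qquad \kappa+\gamma+|\eta|=nq. \tag{1}$$
Since $b\kappa-a\gamma=n\kappa-a(\kappa+\gamma)$, it follows that
$$g=\sum_{i\in w}\eta_i-\frac an|\eta|=\sum_{j=1}^{n-1}m_jg_j,$$
where
$$m_j=\eta_j-\eta_{j+1}\ge0,\qquad g_j=\#\bigl(w\cap[1,j]\bigr)-\frac{aj}{n}.$$

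Fix $j$. Let $u$ be the number of elements of $[1,j]$ outside $w$, and $v$ the number of elements of $w$ outside $[1,j]$. Then
$$uv\le\ell,\qquad j=a-v+u,\qquad ng_j=ab-bv-au.$$
There are two possibilities.

- If $u=0$ then $ng_j=bj$, and if $v=0$ then $ng_j=a(n-j)$. In both cases $g_j\ge\rho\,\|j/n\|$.
- If $u,v\ge1$, then $u+v\le uv+1\le\ell+1$. Hence $ng_j\ge\max(a,b)\,(\rho-\ell-1)$, and $g_j\ge(\rho-\ell-1)/2$.

In particular all the $g_j$ are non negative. If the second possibility occurs for some $j$ with $m_j>0$, then $g\ge(\rho-\ell-1)/2$. Otherwise, since $|\eta|\equiv\sum_j jm_j \pmod n$,
$$g\ge\rho\sum_jm_j\|j/n\|\ge\rho\,\bigl\||\eta|/n\bigr\|.$$
By (1), the last term is $\rho\,\|(\kappa+\gamma)/n\|$. ∎

## II. Local structure along the orbits of $\operatorname{Hom}(V,V')$

Let $\mu$ and $\nu$ be partitions with at most $p$ parts, and let $t$ be an integer. Consider the following property.

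$(*)$ *The component $(S_\mu V\otimes A_n)_\nu$ lies in the image of the multiplication map*
$$(S_\mu V\otimes A_a)_{\le t}\otimes A_b\longrightarrow S_\mu V\otimes A_n.$$

We first translate $(*)$ into an extension problem. Put $X=\operatorname{Hom}(V,V')$. The orbits of $G$ in $X$ are the sets $O_c$ of maps of corank $c$, for $0\le c\le p$. The complexes
$$P(h)\otimes S_\mu V\otimes(\det V)^{-t}\otimes(\det V')^{t}$$
are the fibres of a finite complex $\mathcal P$ of $G$-equivariant vector bundles on $X$. We place $P_\ell$ in cohomological degree $-\ell$. All the hypercohomology groups below are rational $G$-modules, so taking an isotypic component is exact.

Identify $V'$ with $V$. The group $GL(V)$ acts simply transitively on $O_0$. Evaluation at $h=1$ thus identifies the $GL(V)$-invariant sections of $\mathcal P$ over $O_0$ with $P(1)\otimes S_\mu V$, and the action of $GL(V')$ becomes the diagonal action. Since $O_0$ is affine, lemma I.2 gives
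$$\mathbf H^0(O_0,\mathcal P)^{GL(V)}=S_\mu V\otimes A_n.$$

The invariant section of $\mathcal P^0$ whose value at $1$ is $f\in(S_\mu V\otimes A_a)\otimes A_b$ is
$$h\longmapsto \det(h)^t\,(h^{-1}\otimes1)f.$$
The non zero matrix coefficients of $\det^t\otimes(S_\sigma V)^*$ are polynomials in $h$ if and only if $\sigma_1\le t$. So this section is regular on $X$ if and only if $f\in(S_\mu V\otimes A_a)_{\le t}\otimes A_b$.

As $X$ is affine too, $(*)$ says that the restriction
$$\mathbf H^0(X,\mathcal P)\longrightarrow\mathbf H^0(O_0,\mathcal P) \tag{1}$$
is onto on the isotypic components of the $G$-module $S_\nu V'$.

**Lemma 1.** *Suppose that $(*)$ fails. Then there are integers*
$$1\le c\le p,\qquad s\ge0,\qquad 0\le x,y\le c(p-c)$$
*with the following property. Put $\ell=c^2+x+y-1$, take $h\in O_c$, and let $T$ be the torus of section I. There are weights $(\kappa,\gamma)$, $(d,0)$ and $(0,z)$ of $T$, on $H_\ell(P(h))$, $S_\mu V$ and $S_\nu V'$ respectively, such that*
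$$\kappa+\gamma=z-d+x-y, \tag{2}$$
$$\frac{ax+by}{n}=1+g+s+ct-\frac{bd+az}{n}, \tag{3}$$
*where $g=\ell-(b\kappa-a\gamma)/n$. Moreover $\ell\le p^2-1$.*

*Proof.* Let $U_c$ be the open set of maps of corank $\le c$. The orbit $O_c$ is closed in $U_c$, with complement $U_{c-1}$. One has exact sequences
$$\mathbf H^0(U_c,\mathcal P)\to\mathbf H^0(U_{c-1},\mathcal P)\to\mathbf H^1_{O_c}(U_c,\mathcal P).$$
Since (1) is not onto on the component $S_\nu V'$, this module occurs in $\mathbf H^1_{O_c}(U_c,\mathcal P)$ for some $c\ge1$.

The orbit $O_c$ is smooth of codimension $c^2$. Let $\mathcal N$ be its normal bundle. The only non zero local cohomology sheaf of $\mathcal O_{U_c}$ along $O_c$ is in degree $c^2$. The annihilators of the powers of the ideal of $O_c$ form an exhaustive filtration of this sheaf, with quotients $\operatorname{Sym}^s\mathcal N\otimes\det\mathcal N$ for $s\ge0$.

The terms of $\mathcal P$ are locally free, and cohomology commutes with direct limits. So $S_\nu V'$ occurs in
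$$\mathbf H^{1-c^2}\bigl(O_c,\ \mathcal P|_{O_c}\otimes\operatorname{Sym}^s\mathcal N\otimes\det\mathcal N\bigr)$$
for some $s$. The homology sheaves of $\mathcal P|_{O_c}$ are the homogeneous bundles $\mathcal H_\ell$ with fibre $H_\ell(P(h))$ at $h$. By the hypercohomology spectral sequence, $S_\nu V'$ occurs in
$$H^i\bigl(O_c,\ \mathcal H_\ell\otimes\operatorname{Sym}^s\mathcal N\otimes\det\mathcal N\otimes S_\mu V\otimes(\det V)^{-t}\otimes(\det V')^t\bigr)$$
for some $i$ and $\ell$ with $i-\ell=1-c^2$.

The stabilizer $\Gamma$ of $h$ has Levi subgroup $GL(K)\times GL(I)\times GL(C)$, which contains $T$. The Lie algebra of its unipotent radical and the normal space at $h$ are
$$\mathfrak u=\operatorname{Hom}(I,K)\oplus\operatorname{Hom}(C,I),\qquad N=\operatorname{Hom}(K,C).$$
Let $\mathcal F$ be a homogeneous bundle on $G/\Gamma$ with fibre $\mathcal F_h$, and let $M$ be a $G$-module. Then
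$$\operatorname{Hom}_G\bigl(M,H^i(G/\Gamma,\mathcal F)\bigr)=H^i(\Gamma,M^*\otimes\mathcal F_h)$$
([J], I.4.5 and I.5.12). This is the space of invariants of the Levi subgroup in $H^i(\mathfrak u,M^*\otimes\mathcal F_h)$ [H]. Consequently the weight $(0,0)$ of $T$ occurs in
$$\Lambda^i\mathfrak u^*\otimes H_\ell(P(h))\otimes\operatorname{Sym}^sN\otimes\det N\otimes S_\mu V\otimes(\det V)^{-t}\otimes(\det V')^t\otimes(S_\nu V')^*.$$

The weights of $\Lambda^i\mathfrak u^*$ are the $(-x,y)$ with $x+y=i$ and $0\le x,y\le c(p-c)$. The weight of $N$ is $(-1,1)$, and that of the two determinant factors together is $(-ct,ct)$. Hence
$$\kappa=ct-d+c^2+s+x,\qquad \gamma=z-ct-c^2-s-y.$$
Adding these gives (2). They also give
$$\ell-g=\frac{b\kappa-a\gamma}{n}=ct+c^2+s+\frac{bx+ay}{n}-\frac{bd+az}{n},$$
which is (3), because $\ell=c^2+x+y-1$. Finally $\ell+1\le c(2p-c)\le p^2$. ∎

**Proposition 2.** *Property $(*)$ holds as soon as*
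$$\rho\ge p^2\qquad\text{and}\qquad t\ \ge\ \frac{b\mu_1+a\nu_1}{n}+p-1.$$

*Proof.* If not, apply lemma 1. Since $\ell<\rho$, lemma I.3 gives $g\ge0$. One has $d\le c\mu_1$ and $z\le c\nu_1$, so the right hand side of (3) is at least $1+c(p-1)$. The left hand side is at most $c(p-c)$, a contradiction. ∎

*Remark 3.* The hypotheses involve neither $W$ nor the $q_i$. This is the source of the uniformity in what follows.

## III. Case 1: $p$ and $q$ are coprime

In this section $A=A^{(q)}$, with $q$ prime to $p$. Put $R=A^{SL(V)}$. The space $R_n$ is zero unless $p$ divides $nq$, that is, unless $p$ divides $n$. Since $\|cq/p\|\ge1/p$ for $0<c<p$, one can define
$$\rho_0=\max\Bigl\{\frac{3p^2}{2},\ \max_{0<c<p}\frac{c(p-c)}{\|cq/p\|}\Bigr\}.$$
Here the second part of lemma I.3 removes the margin $p-1$ of proposition II.2.

**Proposition 1.** *If $a$ and $b$ are multiples of $p$ and $a,b\ge\rho_0$, the multiplication $R_a\otimes R_b\to R_{a+b}$ is onto.*

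*Proof.* Take
$$\mu=\emptyset,\qquad \nu=\bigl((nq/p)^p\bigr),\qquad t=aq/p.$$
Then $(A_n)_\nu=R_n$. A partition of $aq=pt$ with at most $p$ parts, all $\le t$, is the rectangle $(t^p)$. So $(A_a)_{\le t}=R_a$. Thus $(*)$ says that $R_n\subset R_aA_b$, and the Reynolds operator then gives $R_n=R_aR_b$.

Suppose that $(*)$ fails, and apply lemma II.1. Here $d=0$ and $z=cnq/p$, so the two relations of that lemma become
$$\kappa+\gamma=\frac{cnq}{p}+x-y,\qquad \frac{ax+by}{n}=1+g+s. \tag{1}$$
Since $\ell\le p^2-1<\rho$, lemma I.3 applies. In particular $g\geq 0$. This excludes $c=p$, for which $x=y=0$. So $0<c<p$, and one of the two following inequalities holds.

- $g\ge(\rho-\ell-1)/2$. Then $g\ge(\rho-p^2)/2\ge p^2/4\ge c(p-c)$. This contradicts (1), because $x,y\le c(p-c)$.

- $g\ge\rho\,\|(\kappa+\gamma)/n\|$. By (1), one then has $g\ge\rho\,\|cq/p\|-\rho|x-y|/n$, and therefore
$$1+\rho\,\|cq/p\|\ \le\ \frac{ax+by+\rho|x-y|}{n}\ \le\ \max(x,y)\ \le\ c(p-c).$$
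The middle inequality holds because $\rho\le a$ and $\rho\le b$. This contradicts $\rho\ge\rho_0$. ∎

Let $a$ be the least multiple of $p$ which is $\ge\rho_0$. By proposition 1, the algebra $R$ needs no generator of degree $n\ge2a$. It is therefore generated in degrees
$$n\le2a-p<2\rho_0+p.$$
In general $c(p-c)/\|cq/p\|\le p^3/4$. If $q\equiv\pm1\pmod p$, then $\|cq/p\|=\min(c,p-c)/p$, so this quotient is at most $p(p-1)$ and $\rho_0=3p^2/2$. Multiplying the degrees by $q$, one obtains the following.

**Theorem 2.** *If $p$ and $q$ are coprime, then*
$$\beta(p,q)<(2\rho_0+p)\,q\le\bigl(\max(3p^2,\,p^3/2)+p\bigr)\,q.$$
*If $q\equiv\pm1\pmod p$, then $\beta(p,q)<(3p^2+p)\,q$.*

Proposition 1 also shows that the Veronese subalgebra $\bigoplus_jR_{jkp}$ is generated by $R_{kp}$ as soon as $kp\ge\rho_0$. This subalgebra is normal, being a ring of invariants. Hence:

**Corollary 3.** *Let $p$ and $q$ be coprime, and let $k\ge\max(3p/2,\,p^2/4)$ be an integer. For every $m$, the semi-invariants of degree $kpq$ embed the moduli space $\operatorname{Proj}R(p,q,m)$ as a projectively normal variety. If $q\equiv\pm1\pmod p$, the condition $k\ge3p/2$ is enough.*

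## IV. Case 2: arbitrary formats and flag varieties

We return to arbitrary $q_1,\dots,q_r$. Without coprimality the margin in proposition II.2 remains, and the factors we obtain are covariants. We shall cut an invariant into many covariants of small highest weight, and then regroup them by classical invariant theory. This is a non abelian counterpart of the use of Steinitz's rearrangement lemma for tori.

For a partition $\nu$ with at most $p$ parts, put
$$e(\nu)=\nu_1-|\nu|/p\ \ge 0.$$
Let $A_n(\mu,\nu)$ be the smallest subspace of $A_n$ such that
$$(S_\mu V\otimes A_n)_\nu\subset S_\mu V\otimes A_n(\mu,\nu).$$
It is a $GL(V)$-submodule, and all its irreducible constituents occur in $S_\nu V\otimes(S_\mu V)^*$. It is zero unless $|\nu|=|\mu|+nQ$. For $\varepsilon\ge0$, put
$$B_n(\varepsilon)=\sum_{e(\mu),\,e(\nu)\le\varepsilon}A_n(\mu,\nu).$$
This space increases with $\varepsilon$. Taking $\mu$ empty and $\nu$ a rectangle shows that $A_n^{SL(V)}\subset B_n(0)$.

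**Lemma 1.** *If $a,b\ge p^2$, then $B_{a+b}(\varepsilon)\subset B_a(\varepsilon+p)\cdot B_b(\varepsilon+p)$.*

*Proof.* Let $e(\mu),e(\nu)\le\varepsilon$ and $|\nu|=|\mu|+nQ$. Put
$$\tau=\frac{b\mu_1+a\nu_1}{n},\qquad t=\lceil\tau\rceil+p-1.$$
By proposition II.2, the component $(S_\mu V\otimes A_n)_\nu$ is the sum of the images of the spaces
$$\bigl((S_\mu V\otimes A_a)_\sigma\otimes A_b\bigr)_\nu,\qquad \sigma_1\le t,\quad |\sigma|=|\mu|+aQ.$$
The module $(S_\mu V\otimes A_a)_\sigma$ is a sum of copies of $S_\sigma V$. So the space above is contained in
$$(S_\mu V\otimes A_a)_\sigma\otimes A_b(\sigma,\nu)\ \subset\ S_\mu V\otimes A_a(\mu,\sigma)\otimes A_b(\sigma,\nu).$$
It follows that
$$A_n(\mu,\nu)\subset\sum_\sigma A_a(\mu,\sigma)\cdot A_b(\sigma,\nu).$$
Finally $|\sigma|=(b|\mu|+a|\nu|)/n$ and $\sigma_1\le\tau+p$, whence
$$e(\sigma)\le\frac{b\,e(\mu)+a\,e(\nu)}{n}+p\le\varepsilon+p.\qquad∎$$

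For the regrouping we use two published results.

*Weyl's theorem* ([W]; [K-P], §7). Let $U_1,\dots,U_k$ be representations of a group. If the invariants of $\bigoplus U_i^{\oplus\dim U_i}$ are generated in degree $\le\delta$, so are those of $\bigoplus U_i^{\oplus m_i}$ for all $m_i$.

*Derksen's theorem* [D]. Let $H$ be a reductive group of dimension $f$, defined in $\mathbf A^l$ by equations of degree $\le D_0$. Let $U$ be a representation with finite kernel, whose matrix coefficients are polynomials of degree $\le D$. Then the invariants of $U$ are generated in degree at most
$$\max\Bigl\{2,\ \tfrac38\,(\dim U)\,\bigl(D_0^{\,l-f}D^f\bigr)^2\Bigr\}.$$

**Lemma 2.** *Let $D\ge p^2$. Let $U$ be an $SL_p$-module whose matrix coefficients are polynomials of degree $\le D$ in the $p^2$ entries. Then $\mathbf C[U]^{SL_p}$ is generated in degree at most $(D+1)^{3p^2}/(2p^2)$.*

*Proof.* By Weyl's theorem one may assume $U=\bigoplus U_i^{\oplus\dim U_i}$, with the $U_i$ irreducible and distinct. The matrix coefficients of the $U_i$ are linearly independent, so
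$$\dim U=\sum_i(\dim U_i)^2\le(D+1)^{p^2}.$$
If the action is trivial there is nothing to prove. Otherwise its kernel is finite, and Derksen's theorem applies with $l=p^2$, $f=p^2-1$ and $D_0=p$. It gives the bound
$$\max\bigl\{2,\ \tfrac38(D+1)^{p^2}p^2D^{2p^2-2}\bigr\}.$$
The lemma follows, since $p^4\le D^2$. ∎

Let $n\ge2p^2$. Apply lemma 1 with $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$, and repeat with every factor of degree $\ge2p^2$. The process stops after at most $\log_2n$ rounds. So $A_n^{SL(V)}$ lies in the subalgebra generated by
$$B=\bigoplus_{p^2\le j<2p^2}B_j(\varepsilon),\qquad\varepsilon=p\log_2n.$$
By complete reducibility, $A_n^{SL(V)}$ lies in the image of $(\operatorname{Sym}B)^{SL(V)}$.

We now bound the matrix coefficients of $B^*$. Suppose that $e(\nu)\le\varepsilon$. As an $SL(V)$-module, $(S_\nu V)^*$ is polynomial of degree
$$p\nu_1-|\nu|\le p\varepsilon.$$
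In particular $\nu_1-\nu_p\le p\varepsilon$. So the $SL(V)$-module $S_\nu V$ is polynomial of degree
$$|\nu|-p\nu_p\le(p-1)p\varepsilon.$$
Every constituent of $B^*$ occurs in some $S_\mu V\otimes(S_\nu V)^*$ with $e(\mu),e(\nu)\le\varepsilon$. Lemma 2 therefore applies to $U=B^*$, with
$$D=p^2\varepsilon=p^3\log_2n.$$

The generators of $(\operatorname{Sym}B)^{SL(V)}$ can be chosen homogeneous with respect to each summand of $B$. Their images in $A$ are then homogeneous invariants of degree at most $(D+1)^{3p^2}$. Hence, if $A^{SL(V)}$ needs a generator of degree $n\ge 2p^2$, one has
$$n\le\bigl(1+p^3\log_2n\bigr)^{3p^2}. \tag{1}$$

Put $\varphi(x)=3p^2\log_2(1+p^3x)$ and $x_0=36p^2\log_2p$. Since $1+p^3x_0\le37p^6<p^{12}$, one has $\varphi(x_0)<x_0$. The function $\varphi$ is concave and vanishes at $0$, so $\varphi(x)<x$ for all $x\ge x_0$. Inequality (1) therefore forces $\log_2 n<x_0$. We have proved that $A^{SL(V)}$ is generated in degrees $n<p^{36p^2}$.

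Let finally $\lambda$ be a non empty partition, and take for $q_1,\dots,q_r$ the lengths of its columns. The Cartan algebra $\bigoplus_nS_{n\lambda}E$ is an equivariant graded quotient of $A$: one restricts sections from the product of the Grassmannians to the flag variety. Taking invariants preserves surjections, and one obtains the following.

**Theorem 3.** *Let $V$ be a vector space of dimension $p\geq 2$. For every vector space $W$ and every partition $\lambda$, the algebra*
$$\bigoplus_{n\ge0}\bigl(S_{n\lambda}(V\otimes W)\bigr)^{SL(V)}$$
*is generated in degrees $n<p^{36p^2}$.*

The case $\lambda=(1^q)$, with the lower bound recalled in the introduction, gives:

**Corollary 4.** *For all $p\ge2$ and $q\ge1$,*
$$\operatorname{lcm}(p,q)\le\beta(p,q)<p^{36p^2}\,q.$$
*In particular, for fixed $p$, the order of growth of $\beta(p,q)$ is exactly $q$.*

*Remark 5.* The exponential constant comes only from lemma 2, which treats the covariants in $B$ as independent variables. We do not know whether $\beta(p,q)/q$ is bounded by a polynomial in $p$ for all formats, as it is for coprime ones.
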